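\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Purely exponential equations via Runge's method]
{Handling a purely exponential equation \\ with one fixed base via Runge's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyazaki, Scott and Styer proved that, when $c$ is a fixed prime of the form $2^r\cdot 3+1$, the equation $a^x+b^y=c^z$ has two solutions for only finitely many coprime pairs $(a,b)$, and that these pairs can be effectively determined. We give a short proof of this theorem which works for every integer $c>1$. After one application of linear forms in two $p$-adic logarithms, a dimension count places $(a,b)$ on a plane curve, and an elementary theorem of Skolem finishes the proof. No computer calculation is used.
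\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

This paper has two aims: to simplify the proof of the effective finiteness theorem of Miyazaki, Scott and Styer \cite[Theorem 1]{MSS}, and to remove its restriction on the fixed base.

The subject goes back to Pillai's work on differences of powers. We consider the equation
\begin{equation}\label{eq-abc}
a^x+b^y=c^z,
\end{equation}
where $a,b,c>1$ are relatively prime integers, and we write $N(a,b,c)$ for the number of its solutions in positive integers $x,y,z$. Miyazaki and Pink \cite{MP} showed that $N(a,b,c)\le 2$ unless $\{a,b\}=\{3,5\}$ and $c=2$. Scott and Styer \cite{ScSt} conjectured that $N(a,b,c)\le1$ outside an explicit list of triples. For fixed $c$, Le and Miyazaki \cite{LM} proved the following.

\begin{prop}\label{prop-LM}
For each $c>1,$ only finitely many pairs $(a,b)$ satisfy $N(a,b,c)>1.$
\end{prop}

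Their proof uses Ridout's theorem and gives no bound for $a$ and $b$. Miyazaki and Pink \cite{MP2,MP3} obtained effective bounds when $c$ is a Fermat prime, when $c=13$, and when $c$ is divisible by a power of $2$ or of $3$ exceeding $\sqrt c$. The theorem of Miyazaki, Scott and Styer covers a further family.

\begin{prop}[Theorem 1 of \cite{MSS}]\label{prop-MSS}
If $c=2^r\cdot3+1$ is prime, where $r\ge1,$ then the pairs $(a,b)$ with $N(a,b,c)>1$ form a finite set which can be effectively determined.
\end{prop}

We prove this with no condition on $c$, thereby making Proposition \ref{prop-LM} effective.

\begin{thm}\label{th-main}
For every integer $c>1$ there is an effectively computable number $C(c)$ with the following property. If equation \eqref{eq-abc} has two distinct solutions, then $a,b$ and all the exponents in these solutions are less than $C(c).$
\end{thm}

The proof in \cite{MSS} quotes four results of \cite{MP2,MP3}, one of which rests on extensive computation, and a parity theorem of Scott. Together with the shape of $c-1$, these reduce the problem to the system $a+b=c^z$, $a+b^Y=c^Z$, which is then treated by the Euclidean algorithm. Of these ingredients we keep only the bound for the exponents of $a$ and $b$, and we prove it in full. In place of the rest we use one observation: the curves $A^x+B^y=0$ and $A^X+B^Y=0$ meet at the origin, whereas $a$ and $b$ are units modulo $c$. This leaves room for an auxiliary polynomial whose value at $(a,b)$ is too small for the power of $c$ dividing it. Arguments of this kind originate with Runge \cite{Ru}; see Bombieri \cite{Bo} and Levin \cite{Lev} for general versions on curves and in higher dimension.

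By long machine computations, \cite[Theorems 2 and 3]{MSS} also list all exceptions for $c=7,13,97$, and for Pillai's equation with certain prime bases. We do not reprove those numerical results.

\section{Outline of the paper}

Section \ref{sec-not} fixes notation and Section \ref{sec-tools} collects three known tools. In Section \ref{sec-prep} we bound the exponents of $a$ and $b$. In Section \ref{sec-first} we construct the auxiliary polynomial and deduce that $(a,b)$ lies on one of finitely many curves. In Section \ref{sec-second} we show that a component containing $(a,b)$ passes through the origin, which proves Theorem \ref{th-main}. The last section answers the problem posed in \cite{MSS} and raises another.

\section{Notation}\label{sec-not}

The integer $c>1$ is fixed. We write $f\ll g$ if $|f|\le Cg$ for an effectively computable $C$ depending only on $c$, and $f\asymp g$ if $f\ll g\ll f$. In $\ll_h$ the constant depends on $h$ instead. The letters $A$ and $B$ are indeterminates, and $\|f\|$ is the sum of the absolute values of the coefficients of a polynomial $f$.

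For a prime $p$, let $\nu_p$ be the $p$-adic valuation. Recall that
\begin{equation}\label{eq-lte}
\nu_p(U^k-V^k)=\nu_p(U-V)+\nu_p(k)\qquad(k\ge1)
\end{equation}
if $U\ne V$ are integers congruent to $1$ modulo $p$ (modulo $4$ if $p=2$).

\section{Tools: theorems of Zsigmondy, Bugeaud and Skolem}\label{sec-tools}

The first tool is a case of Zsigmondy's theorem \cite{Zs}.

\begin{prop}\label{prop-Zs}
Let $U>V>1$ be coprime integers and let $l\ge3.$ Then some prime divides $U^l-V^l$ but no $U^k-V^k$ with $1\le k<l.$
\end{prop}

The second is a case of \cite[Theorem 2;\,$\mu=4$]{Bu}.

\begin{prop}\label{prop-Bu}
Let $M=p^m$ with $p$ prime and $m\ge1.$ Let $\alpha,\beta>1$ be multiplicatively independent integers congruent to $1$ modulo $M,$ and also modulo $4$ if $p=2.$ Then, for coprime positive integers $b_1,b_2,$
\[
\biggl\lfloor\frac{\nu_p(\alpha^{b_1}-\beta^{b_2})}{m}\biggr\rfloor
\le\frac{53.6\log\alpha\,\log\beta}{\log^4M}
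\Bigl(\max\{\log(b'\log M)+0.64,\ 4\log M\}\Bigr)^2,
\]
where $b'=b_1/\log\beta+b_2/\log\alpha.$
\end{prop}

The third is due to Skolem \cite{Sk}; see Walsh \cite{Wa} for explicit bounds. We include a proof, since it is short and is the model for Section \ref{sec-first}.

\begin{prop}\label{prop-Sk}
Let $h\in\mathbb Z[A,B]$ be irreducible over $\mathbb Q,$ with $h(0,0)=0.$ If $a,b$ are coprime integers with $h(a,b)=0,$ then $\max\{|a|,|b|\}\ll_h1.$
\end{prop}

\begin{proof}
Let $d$ be the total degree of $h$. After a substitution $B\mapsto B+kA$ with $k\in\mathbb Z$, we may assume that $A^d$ occurs in $h$. We may also assume $ab\ne0$. Then $a\ll_h|b|$, so it suffices to bound $b$.

Put $R=\mathbb Q[A^{\pm1},B]/(h)$ and $H=d^2+1$. Since $A$ divides $h(A,0)$, we have $\dim R/(B)\le d-1$, and so $\dim R/(B^H)\le(d-1)H<d(H-d)$. Hence the monomials $A^iB^j$ with $0\le i<d$ and $0\le j<H-d$ are linearly dependent in $R/(B^H)$. Clearing denominators, we obtain a nonzero integer combination $f$ of them in the ideal $(h,B^H)$ of $\mathbb Z[A^{\pm1},B]$.

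As $\gcd(a,b)=1$, it follows that $b^H\mid f(a,b)$, while $f(a,b)\ll_h|b|^{H-2}$. Thus $b\ll_h1$ or $f(a,b)=0$. In the latter case $b$ is a root of the resultant of $f$ and $h$ with respect to $A$. This resultant is nonzero, because $h$ is irreducible and $\deg_Af<d$.
\end{proof}

\section{Preparations for the proof of Theorem \ref{th-main}}\label{sec-prep}

From now on, suppose that
\begin{equation}\label{sys}
a^x+b^y=c^z,\qquad a^X+b^Y=c^Z,
\end{equation}
where $(x,y,z)\ne(X,Y,Z)$ and $z\le Z$. Then $a,b,c$ are pairwise coprime. The first assertion below is known (cf.~\cite[Sec.\,4]{MP3}, where it is credited to Hu and Le).

\begin{lem}\label{lem-minors}
We have $xY\ne Xy.$ Further, $Yz\ne yZ$ if $a>2,$ and $Xz\ne xZ$ if $b>2.$
\end{lem}

\begin{proof}
If $xY=Xy$, then \eqref{sys} reads $U^k+V^k=c^z$, $U^l+V^l=c^Z$ with coprime $U,V>1$ and $k\ne l$. This contradicts Proposition \ref{prop-Zs} for the exponent $2\max\{k,l\}$.

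If $Yz=yZ$, then \eqref{sys} reads $U^k-V^k=a^x$, $U^l-V^l=a^X$ with coprime $U>V>1$ and $k\ne l$. Proposition \ref{prop-Zs} forces $\{k,l\}=\{1,2\}$. Then $U-V$ and $U+V$ are both powers of $a$ greater than $1$, so $a=2$. The last assertion follows by symmetry.
\end{proof}

Interchanging $a$ and $b$ if necessary, we assume that $xY>Xy$, and put
\[
n:=xY,\qquad \Delta:=xY-Xy.
\]
Then $x,y,X,Y\le n$, and $c^Z\le(a+b)^n\le c^{nz}$. Hence
\begin{equation}\label{eq-basic}
1\le\Delta\le n-1,\qquad z\le Z\le nz.
\end{equation}
Reducing \eqref{sys} modulo $c^z$, $a$ and $b$, and eliminating one base each time, gives the familiar congruences (cf.~\cite{MP2,MSS})
\begin{gather}
a^{2\Delta}\equiv b^{2\Delta}\equiv1\pmod{c^z},\label{cong-c}\\
c^{|Yz-yZ|}\equiv1\pmod a,\qquad c^{|Xz-xZ|}\equiv1\pmod b.\label{cong-ab}
\end{gather}

The next lemma is due to Miyazaki and Pink \cite[Lemma 4.8]{MP3}, as is the idea of applying Proposition \ref{prop-Bu} with the large modulus supplied by \eqref{cong-c}.

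\begin{lem}\label{lem-n}
$n\ll1.$
\end{lem}

\begin{proof}
Fix a prime $p\mid c$ and put
\[
\alpha=a^{2(p-1)},\quad\beta=b^{2(p-1)},\quad
m=\min\{\nu_p(\alpha-1),\nu_p(\beta-1)\},\quad L=\log n.
\]
Then $m\ge1$, with $m\ge3$ if $p=2$, and $L\ge\log2$. Since $M:=p^m<\min\{\alpha,\beta\}$, the number $Q:=(\log a\,\log b)/m^2$ satisfies $1\ll Q$. By \eqref{cong-c} and \eqref{eq-lte},
\[
z\le m+\nu_p(\Delta)\ll mL.
\]
Let $d=\gcd(X,Y)$, and apply Proposition \ref{prop-Bu} with $(b_1,b_2)=(X/d,Y/d)$. Here $b'\log M\le2n$, so the upper bound in that proposition is $\ll QL^2$. As $c^Z$ divides $\alpha^X-\beta^Y$, formula \eqref{eq-lte} yields
\[
Z\le\nu_p(d)+\nu_p(\alpha^{X/d}-\beta^{Y/d})\ll L+m(1+QL^2)\ll mQL^2.
\]
Finally, $a^x<c^z$ and $b^Y<c^Z$ give $n\log a\,\log b\ll zZ\ll m^2QL^3$. Thus $n\ll\log^3n$, and the lemma follows.
\end{proof}

By \eqref{sys} and \eqref{eq-basic}, it remains to prove that $z\ll1$. Seeking a contradiction, \emph{we assume in the next two sections that $z$ exceeds a sufficiently large effectively computable number depending only on $c$.} Congruence \eqref{cong-c} gives $\min\{a,b\}>c^{z/(2n)}$. So $a,b>2$, and either of the conclusions $a\ll1$, $b\ll1$ is a contradiction.

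\section{First part of proof of Theorem \ref{th-main}}\label{sec-first}

Put
\[
F:=A^x+B^y,\qquad G:=A^X+B^Y.
\]

\begin{lem}\label{lem-aux}
We have $f(a,b)=0$ for some nonzero $f\in\mathbb Z[A,B]$ belonging to a finite, effectively computable set depending only on $c.$
\end{lem}

\begin{proof}
Put $H=5n^3$, and define two sets of pairs of nonnegative integers by
\[
S=\{(j,k):jz+kZ<Hz\},\qquad S'=\{(j,k):jz+kZ<(H-n-2)z\}.
\]
Every $(j,k)\in S$ has $j+k<H$. For each $k$, at most $n+2\le2n$ pairs $(j,k)$ lie in $S\setminus S'$, so $\#S'\ge\#S-2nH$. Also, $\#S$ is at least the area of the triangle defining $S$. By \eqref{eq-basic},
\[
\#S\ge\frac{H^2z}{2Z}\ge\frac{H^2}{2n}>2n^2H,
\]
and therefore
\begin{equation}\label{eq-count}
n\,\#S'>(n-1)\,\#S\ge\Delta\,\#S.
\end{equation}

Let $R=\mathbb Q[A^{\pm1},B^{\pm1}]$, and let $I$ be the ideal generated by the products $F^jG^k$ with $j,k\ge0$ and $(j,k)\notin S$. Modulo $(F,G)$ we have $A^xB^{-y}\equiv A^XB^{-Y}\equiv-1$, and the vectors $(x,-y)$, $(X,-Y)$ generate a subgroup of index $\Delta$ in $\mathbb Z^2$. So there are monomials $e_1,\dots,e_\Delta$ such that
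\[
R=\mathbb Qe_1+\dots+\mathbb Qe_\Delta+FR+GR.
\]
Iterating this identity $H$ times shows that the elements $e_iF^jG^k$ with $(j,k)\in S$ span $R/I$. Hence $\dim R/I\le\Delta\,\#S$.

There are $n\,\#S'$ monomials $A^iB^l$ with $(\lfloor i/x\rfloor,\lfloor l/Y\rfloor)\in S'$. By \eqref{eq-count}, some nonzero linear combination $f$ of them lies in $I$. After clearing denominators, $f$ belongs to $\mathbb Z[A,B]$ and is a combination of the generators of $I$ with coefficients in $\mathbb Z[A^{\pm1},B^{\pm1}]$. This construction is effective and uses only the data $x,y,X,Y,S,S'$. By Lemma \ref{lem-n} these data lie in a finite computable set. Hence so does $f$, and in particular $\|f\|\ll1$.

Now substitute $(a,b)$. Each generator of $I$ takes a value $c^{jz+kZ}$ with $jz+kZ\ge Hz$. Since $\gcd(ab,c)=1$, we get
\[
f(a,b)\equiv0\pmod{c^{Hz}}.
\]
On the other hand, each monomial of $f$ satisfies, for some $(j,k)\in S'$,
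\[
a^ib^l<(a^x)^{j+1}(b^Y)^{k+1}<c^{jz+kZ+(n+1)z}<c^{(H-1)z}.
\]
As $z$ is large, $|f(a,b)|\le\|f\|\,c^{(H-1)z}<c^{Hz}$. Thus $f(a,b)=0$.
\end{proof}

\begin{lem}\label{lem-st}
There are positive multiples $s,t$ of $\Delta$ with $s,t\ll1$ and $sz-tZ\ll1.$
\end{lem}

\begin{proof}
Three polynomials in two variables are algebraically dependent. So linear algebra provides a nonzero $W\in\mathbb Z[T_0,T_1,T_2]$ with $W(f,F,G)=0$. Since $f\ne0$, we may assume that $T_0\nmid W$. Then $P:=W(0,T_1,T_2)$ is nonzero, its degree and $\|P\|$ are $\ll1$, and $P(c^z,c^Z)=0$ by Lemma \ref{lem-aux}.

Among the values $c^{jz+kZ}$ of the monomials of $P$, the largest is therefore at most $\|P\|$ times the value of another monomial. This gives integers $s,t\ll1$, not both zero, with $sz-tZ\ll1$. If $st\le0$, then $z\le|sz-tZ|\ll1$, a contradiction. So we may take $s,t>0$, and then multiply both by $\Delta$.
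\end{proof}

\section{Second part of proof of Theorem \ref{th-main}}\label{sec-second}

With $s,t$ as in Lemma \ref{lem-st}, put
\[
\gamma:=c^{sz-tZ},\qquad\Phi:=F^s-\gamma G^t.
\]
Then $\Phi$ lies in a finite computable subset of $\mathbb Q[A,B]$ depending only on $c$, and $\Phi(a,b)=0$. In particular,
\begin{equation}\label{eq-size}
\max\{a^{xs},b^{ys}\}\asymp\max\{a^{Xt},b^{Yt}\}.
\end{equation}

\begin{lem}\label{lem-cross}
$xs>Xt$ and $ys<Yt.$
\end{lem}

\begin{proof}
If $ys=Yt$, then $t(Yz-yZ)=y(sz-tZ)\ll1$, so $a\ll1$ by Lemma \ref{lem-minors} and \eqref{cong-ab}. Likewise $xs=Xt$ implies $b\ll1$. Thus $xs-Xt$ and $ys-Yt$ are nonzero. They have opposite signs, since otherwise one side of \eqref{eq-size} would be at least $\min\{a,b\}$ times the other. As $x/X>y/Y$, the first is the positive one.
\end{proof}

Clearly $\Phi(0,0)=0$, but $\Phi$ may have factors not vanishing at the origin, as in $(A^2+B)-(A+B^2)=(A-B)(A+B-1)$. To find the right factor, we join $(a,b)$ to the origin by a path.

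\begin{lem}\label{lem-origin}
Some irreducible factor of $\Phi$ in $\mathbb Q[A,B]$ vanishes at both $(a,b)$ and $(0,0).$
\end{lem}

\begin{proof}
We first separate the variables. Put
\[
v=\frac{A^x}{B^y},\quad w=\frac{B^Y}{A^X},\quad
\lambda=\frac{X(Yt-ys)}{\Delta},\quad\mu=\frac{y(xs-Xt)}{\Delta}.
\]
By Lemma \ref{lem-cross}, $\lambda$ and $\mu$ are positive integers. They satisfy $y(s-\lambda)=Y\mu$ and $X(t-\mu)=x\lambda$. Hence $\lambda<s$, $\mu<t$, and
\begin{equation}\label{eq-sep}
\Phi=A^{x\lambda}B^{Y\mu}\bigl(\varphi(v)-\psi(w)\bigr),\qquad
\varphi(v)=\frac{(1+v)^s}{v^\lambda},\quad\psi(w)=\frac{\gamma(1+w)^t}{w^\mu}.
\end{equation}
The only zero of $\varphi'$ other than $-1$ is the simple zero $v_0=\lambda/(s-\lambda)$. On the positive axis, $\varphi$ decreases from $\infty$ to $\varphi(v_0)>0$ and then increases to $\infty$. The same holds for $\psi$, with $w_0=\mu/(t-\mu)$.

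Let $(v_1,w_1)$ be the value of $(v,w)$ at $(a,b)$. If $v_1\le v_0$, then $a^x\ll b^y$, and \eqref{eq-size} gives $b^{Yt}\ll b^{ys}$, whence $b\ll1$. Similarly $w_1\le w_0$ gives $a\ll1$. So $v_1>v_0$ and $w_1>w_0$. The rest of the argument treats $(v,\varphi)$ and $(w,\psi)$ symmetrically, so we may suppose that $\varphi(v_0)\le\psi(w_0)$.

For $0<v\le v_1$ we define a solution $w(v)$ of $\psi(w)=\varphi(v)$ as follows.
\begin{itemize}
\item If $\varphi(v)\ge\psi(w_0)$, take the positive solution for which $w-w_0$ has the sign of $v-v_0$.
\item If $\varphi(v)<\psi(w_0)$, take $w(v)=\sigma(\varphi(v))$. Here $\sigma(\tau)$ is a complex root of $\gamma(1+w)^t-\tau w^\mu$, chosen continuously in $\tau\in[\varphi(v_0),\psi(w_0)]$ with $\sigma(\psi(w_0))=w_0$. Such a choice exists because $\tau$ runs over a real interval and the leading coefficient is constant.
\end{itemize}
Both rules give $w_0$ where they meet. So $w(v)$ is continuous and nonzero, $w(v_1)=w_1$, and $w(v)\to0$ as $v\to0$. Take $\log w(v)$ continuous and real at $v_1$, and put
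\[
A(v)=\exp\frac{Y\log v+y\log w(v)}{\Delta},\qquad
B(v)=\exp\frac{X\log v+x\log w(v)}{\Delta}.
\]
Then $A(v)^x/B(v)^y=v$ and $B(v)^Y/A(v)^X=w(v)$. By \eqref{eq-sep}, this is a path on the curve $\Phi=0$. It equals $(a,b)$ at $v=v_1$ and tends to $(0,0)$ as $v\to0$. It suffices to show that a single irreducible factor of $\Phi$ vanishes on the whole path.

\smallskip
{\it Case where $\varphi(v_0)<\psi(w_0)$.}
On the path, $\varphi'(v)$ vanishes only at $v=v_0$. There $\psi(w)=\varphi(v_0)\notin\{0,\psi(w_0)\}$, so $\psi'(w)\ne0$. Since $\Delta\ne0$, the functions $v,w$ are local coordinates wherever $AB\ne0$. Thus, by \eqref{eq-sep}, the gradient of $\Phi$ is nonzero along the path, and no two distinct irreducible factors vanish at the same point of it. Their zero sets partition the interval $(0,v_1]$ into finitely many relatively closed subsets, and by connectedness one of these is the whole interval.

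\smallskip
{\it Case where $\varphi(v_0)=\psi(w_0)$.}
Only the first rule is used. As $\varphi''(v_0)>0$, the function $\xi(v)=\operatorname{sgn}(v-v_0)\sqrt{\varphi(v)-\varphi(v_0)}$ is a real analytic bijection $(0,\infty)\to\mathbb R$ with positive derivative. The same holds for the function $\eta$ formed from $\psi$ and $w_0$. Hence $w(v)=\eta^{-1}(\xi(v))$ is real analytic, and so is the path. If a product of analytic functions vanishes on an interval, then one of them vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th-main}$]
Let $h$ be the factor given by Lemma \ref{lem-origin}, scaled to have coprime integer coefficients. Like $\Phi$, it lies in a finite computable set depending only on $c$. Since $\gcd(a,b)=1$, Proposition \ref{prop-Sk} gives $a\ll1$, which is the desired contradiction. Therefore $z\ll1$. Then $Z\le nz\ll1$, and \eqref{sys} bounds $a,b,x,y,X,Y$.
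\end{proof}

\section{Open problem}

Problem 1 of \cite{MSS} concerns primes $c=2^r\cdot5+1$. It asks for the estimate $c^{z/y}\ll b$ for certain solutions of
\[
b^Y-b^y=c^Z-c^z
\]
with $b>1$, $\gcd(b,c)=1$, $y<Y$ and $b^Y<c^Z$. Put $a=c^z-b^y=c^Z-b^Y$. LeVeque \cite{LeV} showed that $c^z-b^y=1$ has at most one solution unless $(c,b)=(3,2)$, so $a>1$. Theorem \ref{th-main} now gives $z\ll1$, and the estimate holds with an effective constant.

We have not computed $C(c)$, and we do not expect the value given by this proof to allow a search in practice. This suggests the following.

\begin{prob}
Find a bound in Theorem $\ref{th-main}$ small enough to determine all pairs $(a,b)$ with $N(a,b,11)>1.$
\end{prob}

\end{document}
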